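\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\sech}{sech}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{CiteThm}{Theorem}
\newtheorem{BigThm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title[Domination without harmonic maps]{Dominated surface group representations without harmonic maps}
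\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed oriented surface of negative Euler characteristic and $M$ a complete simply connected manifold of curvature $\leq -1$. Tholozan proved that the Fuchsian representations strictly dominating a non-Fuchsian representation $\rho:\pi_1(S)\to\Isom(M)$ form a copy of the Teichm\"uller space, and that these copies assemble into a product when $\rho$ varies. We give an elementary proof, which uses neither harmonic maps nor the theorem of Deroin--Tholozan and which applies to every proper $\CAT(-1)$ space. The domain of domination is a sublevel set of the ratio of length spectra. A maximum principle for one explicit function on the surface shows that this ratio has no critical point outside the domain, and a flow then carries the whole Teichm\"uller space onto the domain.
\end{abstract}

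\maketitle

\section*{Introduction}

\subsection{Closed AdS $3$-manifolds}

Throughout, $S$ is a closed oriented surface of negative Euler characteristic, $\Gamma$ its fundamental group and $\Teich(S)$ its Teichm\"uller space, whose points we view as conjugacy classes of Fuchsian representations $j:\Gamma\to\PSL(2,\R)$.

By theorems of Kulkarni--Raymond \cite{KR} and Klingler \cite{Klingler}, a closed anti-de Sitter $3$-manifold is, up to finite coverings, the quotient of $\PSL(2,\R)$ by a surface group acting on the left through a Fuchsian representation $j$ and on the right through another representation $\rho$. Salein \cite{Salein} observed that such an action is proper when some $(j,\rho)$-equivariant map $\H^2\to\H^2$ has Lipschitz constant less than $1$, and Kassel \cite{Kassel} proved the converse. Deforming these manifolds therefore amounts to deforming pairs that admit an equivariant contraction.

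\subsection{Dominated representations}

Let $M$ be a proper $\CAT(-1)$ space, for example a complete simply connected Riemannian manifold of sectional curvature $\leq -1$. Write $\Rep(S,\Isom(M))$ for the set of conjugacy classes of representations $\rho:\Gamma\to\Isom(M)$, with the quotient topology, and $\Lip(j,\rho)$ for the infimum of the Lipschitz constants of $(j,\rho)$-equivariant maps $\H^2\to M$. One says that $j$ \emph{strictly dominates} $\rho$ when $\Lip(j,\rho)<1$. The pairs with this property form a subset
\[\Dom(S,\Isom(M))\subset\Teich(S)\times\Rep(S,\Isom(M))~,\]
whose fiber over $\rho$ is denoted $\Dom(\rho)$.

Call $\rho$ \emph{Fuchsian} if it preserves an isometric copy of $\H^2$ in $M$ and acts on it discretely and faithfully. (When $M$ is Riemannian, these copies are the totally geodesic planes of curvature $-1$.) The other classes form the subspace $\Rep_{nf}(S,\Isom(M))$.

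A Fuchsian $\rho$ is never strictly dominated. Indeed, composing an equivariant contraction with the projection to the invariant plane would give a contracting homotopy equivalence between closed hyperbolic surfaces of equal area, which is impossible since such a map is onto. Conversely, $\Dom(\rho)$ is non-empty when $\rho$ is not Fuchsian. This is due to Deroin--Tholozan \cite{DT} for Riemannian $M$, to Gu\'eritaud--Kassel--Wolff \cite{GKW} independently for $\H^2$, and to Martin-Baillon \cite{MB} for complete $\CAT(-1)$ spaces.

\subsection{Topology of the domain of domination}

The purpose of this article is to prove the following statement. For Riemannian $M$, it is the main theorem of Tholozan's paper \cite{Tholozan}.

\begin{BigThm}\label{t:main}
Let $M$ be a proper $\CAT(-1)$ space. There is a homeomorphism
\[\Teich(S)\times\Rep_{nf}(S,\Isom(M))\longrightarrow\Dom(S,\Isom(M))\]
that maps $\Teich(S)\times\{\rho\}$ onto $\Dom(\rho)\times\{\rho\}$ for every $\rho\in\Rep_{nf}(S,\Isom(M))$.
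\end{BigThm}

The proof is unchanged if $\Isom(M)$ is replaced by a subgroup. The consequences drawn in \cite{Tholozan}, on deformation spaces of anti-de Sitter structures and on balls for Thurston's asymmetric distance, follow as they do there.

Tholozan's homeomorphism $\mathbf{\Psi}$ is defined by matching Hopf differentials of harmonic maps, and we know of no earlier proof that avoids it. That proof rests on the Corlette--Labourie existence theorem (with a substitute for representations fixing a point at infinity), the continuous dependence of harmonic maps on $\rho$, the Sampson--Hitchin--Wolf parametrization of $\Teich(S)$, the gradient formula and properness of the energy, the main theorem of \cite{DT}, and the continuity of $\Lip$.

None of these results is used below. Apart from standard facts on $\CAT(-1)$ spaces and length functions, our only tool is Kirszbraun's extension theorem, in its ordinary non-equivariant form. In particular, the non-emptiness of $\Dom(\rho)$ is a consequence of the proof rather than an ingredient.

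\begin{rmk}
Our homeomorphism depends on a partition of unity. It is not the map $\mathbf{\Psi}$, about which we prove nothing.
\end{rmk}

\subsection{Structure of the article and strategy of the proof}

Section \ref{s:classical} lists the classical facts we need. In section \ref{s:ratio} we show that $\Dom(\rho)$ is the set where the ratio of length spectra
\[K(j,\rho)=\sup_{\gamma\in\Gamma\setminus\{1\}}\frac{l(\rho(\gamma))}{l(j(\gamma))}\]
is less than $1$, where $l$ denotes translation length. In section \ref{s:homeo} we show that, wherever $K\geq1$, one can decrease $K$ by deforming $j$. The reason is that the maximally stretched geodesics do not fill the surface, so that they can all be lengthened at once. These deformations are glued into a vector field, whose flow gives the homeomorphism.

Several ideas are borrowed. Moving in $\Teich(S)$ by lengthening the maximally stretched geodesics is Thurston's idea \cite{Thurston}, and a deformation of this kind yields strict domination in \cite{GKW}. For $M=\H^n$, the comparison of $K$ with $\Lip$ and the structure of the stretched set are due to Kassel \cite{Kassel} and Gu\'eritaud--Kassel \cite{GK}, from whom we take the combination of Kirszbraun's theorem with barycenters. We shorten their argument by passing to a finite cover. Lemma \ref{l:joint} is a case of the Berger--Wang theorem of \cite{OR,BF}, and we prove it with a trick from \cite{AMS}. The potential of section \ref{ss:potential} is familiar from Weil--Petersson geometry \cite{Gardiner,Wolpert} and is close to the convex functions of Mess \cite{Mess}. The two parts of proposition \ref{p:potential} are dual forms of Thurston's stretch deformations and of the positivity in Riera's formula \cite{Riera}. The last step is the usual pseudo-gradient construction \cite{Chang}.

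\section{$\CAT(-1)$ spaces, Lipschitz maps, and Teichm\"uller space}\label{s:classical}

This section contains only standard material.

\subsection{Isometries of $\CAT(-1)$ spaces}

We refer to \cite{BH}. If $p$ is the midpoint of a segment $[x,x']$ of length $2t$ in $M$, then for all $y\in M$,
\begin{equation}\label{e:midpoint}
\cosh d(y,x)+\cosh d(y,x')\geq 2\cosh t\,\cosh d(y,p)~,
\end{equation}
with equality in $\H^2$. If $o\in M$ and if $y_n$, $z_n$ converge to distinct points of $\partial_\infty M$, then
\begin{equation}\label{e:gromov}
d(y_n,z_n)=d(o,y_n)+d(o,z_n)+O(1)~.
\end{equation}
There is a constant $c_0$ such that the translation length $l(g)=\inf_x d(x,gx)$ of any isometry $g$ satisfies, for all $o\in M$,
\begin{equation}\label{e:length}
l(g)=\lim_{n\to\infty}\tfrac1n d(o,g^no)\geq d(o,g^2o)-d(o,go)-c_0
\end{equation}
(see \cite[II.6.6]{BH} and \cite[Theorem 1.1]{OR}). Applying this to $g^n$ gives
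\[l(g)=\sup_n\tfrac1n\left(d(o,g^{2n}o)-d(o,g^no)-c_0\right)~,\]
so $l$ is lower semi-continuous on $\Isom(M)$.

Finally, suppose that $g$ fixes $\xi\in\partial_\infty M$ and let $\beta$ be a Busemann function at $\xi$. Then $\beta$ is $1$-Lipschitz and $\beta\circ g-\beta$ is a constant $m(g)$. Since asymptotic rays approach each other, any ray $c$ ending at $\xi$ satisfies
\begin{equation}\label{e:busemann}
\lim_{t\to\infty}d(c(t),g\,c(t))=|m(g)|=l(g)~.
\end{equation}

\subsection{Extending and averaging Lipschitz maps}

Multiplying the distance of $\H^2$ by $C\geq1$ gives a space of curvature $\geq-1$. The generalized Kirszbraun theorem therefore has the following special case.

\begin{CiteThm}[Lang--Schroeder, \cite{LS}]
For $C\geq1$, every $C$-Lipschitz map from a subset of $\H^2$ to a complete $\CAT(-1)$ space extends to a $C$-Lipschitz map on $\H^2$.
\end{CiteThm}

The \emph{barycenter} of $y_1,\dots,y_I\in M$ is the minimizer of $\sum d(\,\cdot\,,y_i)^2$. The barycenters of two families $(y_i)$ and $(z_i)$ are at distance at most $\frac1I\sum d(y_i,z_i)$ \cite[Theorem 6.3]{Sturm}.

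\subsection{Length functions}\label{ss:lengths}

We identify $\Teich(S)$ with $\R^{-3\chi(S)}$ by Fenchel--Nielsen coordinates, and write $l_\gamma(j)=l(j(\gamma))$. We fix closed curves $\sigma_1,\dots,\sigma_k$ that fill $S$ and set
\[N=\log\left(l_{\sigma_1}+\dots+l_{\sigma_k}\right)~.\]
The sublevel sets of $N$ are compact \cite[Lemma 3.1]{Kerckhoff}.

\begin{lem}\label{l:C2}
The first and second derivatives of $\log l_\gamma$ are locally bounded on $\Teich(S)$, uniformly in $\gamma\neq1$.
\end{lem}

\begin{proof}
Locally, the holonomy depends analytically on the coordinates, so it extends to a holomorphic family of representations into $\PSL(2,\C)$, parametrized by a complex ball. If the ball is small, they are all quasi-Fuchsian \cite{Marden}. Each $l_\gamma$ then extends, as a complex length, to a holomorphic function with positive real part. Thus $|\mathrm{Im}\log l_\gamma|<\pi/2$, and Cauchy's estimates apply on a smaller ball.
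\end{proof}

Let $X=j(\Gamma)\backslash\H^2$. The tangent space to $\Teich(S)$ at $j$ is the space of trace-free, divergence-free symmetric $2$-tensors $h$ on $X$, seen as variations of the metric. These are the real parts of holomorphic quadratic differentials \cite{Tromba}.

By an \emph{invariant measure} we mean a finite positive measure $\mu$ on the unit tangent bundle $T^1X$ that is invariant under the geodesic flow. It has a total mass $|\mu|$, and it defines a covector $\d l_\mu$ at $j$ by
\[\d l_\mu(h)=\frac12\int h(w,w)\,\d\mu(w)~.\]
If $\mu_\gamma$ is the invariant probability measure on the closed geodesic $\gamma$, the first variation formula reads $\d\log l_\gamma=\d l_{\mu_\gamma}$. Likewise $\d N=\d l_\nu$ for an invariant probability measure $\nu$ carried by the $\sigma_i$.

\section{The ratio of length spectra}\label{s:ratio}

We now show that $K$ is continuous in $\rho$ and that it detects domination. In this section $j$ is fixed, and we write $\gamma x$ for $j(\gamma)x$. Choose $x_0\in\H^2$ and $D>\mathrm{diam}(X)$, and set $|\gamma|=d(x_0,\gamma x_0)$.

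\subsection{Continuity}

For $o\in M$ and $R>2D$, let
\[\omega_\rho(o,R)=\frac{1}{R-2D}\,\max_{|\gamma|\leq R}d(o,\rho(\gamma)o)~.\]
Cut $[x_0,\gamma x_0]$ into pieces of length at most $R-2D$ and move the cutting points to nearby points of $\Gamma x_0$. This writes $\gamma$ as a product of at most $1+|\gamma|/(R-2D)$ elements of norm at most $R$. Hence
\begin{equation}\label{e:chain}
d(o,\rho(\gamma)o)\leq\omega_\rho(o,R)\,(|\gamma|+R)\qquad\text{for all }\gamma\in\Gamma~.
\end{equation}

\begin{lem}\label{l:joint}
We have $K(j,\rho)=\inf_{o,R}\omega_\rho(o,R)$. Consequently, $K(j,\rho)$ is continuous in $\rho$.
\end{lem}

\begin{proof}
Write $K=K(j,\rho)$. Applying \eqref{e:chain} to the powers of $\gamma$ gives $K\leq\omega_\rho(o,R)$.

Suppose that $\rho$ fixes a point of $\partial_\infty M$. Given $R$, take $o$ far along a ray to that point. By \eqref{e:busemann} we get $\omega_\rho(o,R)\leq(KR+1)/(R-2D)$, which tends to $K$ as $R\to\infty$.

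Suppose now that $\rho$ fixes no point of $\partial_\infty M$, and that $\omega_\rho(o,R)\geq C>K$ for some $o$ and all $R$. Choose $\gamma_n$ with $|\gamma_n|\leq n$ and $d(o,\rho(\gamma_n)o)\geq C(n-2D)$. Along a subsequence, $\rho(\gamma_n)^{\pm1}o$ converges to $\xi^\pm\in\partial_\infty M$. As $\xi^+$ is not fixed, some $\alpha\in\Gamma$ has $\rho(\alpha)\xi^+\neq\xi^-$. For $g_n=\rho(\alpha\gamma_n)$, the points $g_no$ and $g_n^{-1}o$ then have distinct limits. By \eqref{e:gromov} and \eqref{e:length},
\[l(g_n)\geq d(o,g_no)-O(1)\geq Cn-O(1)~.\]
This contradicts $l(g_n)\leq K|\alpha\gamma_n|\leq Kn+O(1)$.

Thus $K(j,\cdot)$ is an infimum of continuous functions. By definition, it is also a supremum of lower semi-continuous functions, so it is continuous.
\end{proof}

\subsection{From lengths to Lipschitz maps}

\begin{prop}\label{p:kirszbraun}
If $C\geq1$ and $K(j,\rho)<C$, then $\Lip(j,\rho)<C$.
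\end{prop}

\begin{proof}
By lemma \ref{l:joint} and \eqref{e:chain}, there are constants $C'<C$ and $A\geq 0$ and an equivariant map $f_0:\H^2\to M$, constant on a bounded fundamental domain, such that
\[d(f_0(x),f_0(y))\leq C'd(x,y)+A\qquad\text{for all }x,y\in\H^2~.\]
Let $R(a)=(A+a)/(C-C')$, so that $C't+A+a\leq Ct$ for $t\geq R(a)$. Set $R=R(2CD)\geq 2D$ and $E=2CR+A$. Since $\Gamma$ is residually finite, it has a normal subgroup $\Gamma'$ of finite index $I$ whose non-trivial elements translate by at least $R(2E)\geq R$ in $\H^2$. Let $P\subset\H^2$ be a maximal $\Gamma'$-invariant set whose points are at least $R$ apart. Every point of $\H^2$ is within $R$ of $P$.

Define $u=f_0(p)$ on the open ball $B(p,D)$, for each $p\in P$. This map is $\Gamma'$-equivariant, and it is $C$-Lipschitz by the choice of $R$. We extend it one orbit at a time. Suppose that $u$ is defined, $\Gamma'$-equivariant and $C$-Lipschitz on a larger invariant set $Y$, and let $x\notin Y$. Kirszbraun's theorem provides $z\in M$ with $d(z,u(y))\leq Cd(x,y)$ for all $y\in Y$. Taking $y\in P$ within $R$ of $x$ shows that $d(z,f_0(x))\leq E$. Hence, for $\gamma\in\Gamma'\setminus\{1\}$,
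\[d(z,\rho(\gamma)z)\leq C'd(x,\gamma x)+A+2E\leq Cd(x,\gamma x)~.\]
So $u$ stays $C$-Lipschitz when we set $u(\gamma x)=\rho(\gamma)z$ for $\gamma\in\Gamma'$. Running through a dense sequence of points $x$ and extending by continuity, we obtain $u$ on all of $\H^2$.

Let $f(x)$ be the barycenter of the $I$ points $\rho(\gamma)u(\gamma^{-1}x)$, for $\gamma\in\Gamma/\Gamma'$. The map $f$ is $\Gamma$-equivariant. The $\Gamma$-translates of a ball of radius $D$ cover $\H^2$, so near every point one of the $I$ maps being averaged is constant. Thus $f$ is locally, and hence globally, $(1-\frac1I)C$-Lipschitz.
\end{proof}

Since $K\leq\Lip$, we deduce:

\begin{coro}\label{c:KLip}
The representation $j$ strictly dominates $\rho$ if and only if $K(j,\rho)<1$. When $K(j,\rho)\geq1$, we have $\Lip(j,\rho)=K(j,\rho)$.
\end{coro}

\section{The homeomorphism from $\Teich(S)$ to $\Dom(\rho)$}\label{s:homeo}

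It remains to push $\Teich(S)$ into $\{K<1\}$. A \emph{line} is a complete geodesic of $\H^2$, and two geodesics \emph{cross} if they meet transversally. The \emph{lines of} an invariant measure are those whose unit tangent vectors project into its support.

\subsection{Stretched lines}\label{ss:stretched}

Fix $(j,\rho)$ with $K=K(j,\rho)\geq1$. By corollary \ref{c:KLip}, there are equivariant maps $f_n$ whose Lipschitz constants tend to $K$. If $f_n(x_0)$ is bounded, a subsequence converges to a $K$-Lipschitz equivariant map $f:\H^2\to M$.

Otherwise, a subsequence of $f_n(x_0)$ converges to some $\xi\in\partial_\infty M$. This point is fixed by $\rho$, because each $\rho(\gamma)$ moves the points $f_n(x_0)$ a bounded amount. If $\beta$ is a Busemann function at $\xi$, a subsequence of $\beta\circ f_n-\beta(f_n(x_0))$ converges to a $K$-Lipschitz map $f:\H^2\to\R$. It is equivariant for an action by translations which, by \eqref{e:busemann}, has the same translation lengths as $\rho$.

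In both cases the target of $f$ is $\CAT(-1)$. We call a line \emph{stretched} if $f$ multiplies all distances along it by exactly $K$. The set of stretched lines is closed and $\Gamma$-invariant.

\begin{prop}\label{p:crossing}
\ 
\begin{itemize}
\item[$(i)$] If $K>1$, no two stretched lines cross.
\item[$(ii)$] If $K=1$ and $\rho$ is not Fuchsian, some line is crossed by no stretched line.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that two stretched lines cross at $p$. Take $x\neq x'$ on the first and $y$ on the second, all at distance $t>0$ from $p$, and let $a=d(y,x)$ and $a'=d(y,x')$. Applying \eqref{e:midpoint} in $\H^2$ and in the target, we get
\begin{gather*}
\cosh a+\cosh a'=\cosh 2t+\cosh 0~,\\
\cosh Ka+\cosh Ka'\geq\cosh d(f(y),f(x))+\cosh d(f(y),f(x'))\geq\cosh 2Kt+\cosh 0~.
\end{gather*}
If $K>1$, then $\cosh Ks$ is a strictly convex function of $\cosh s$. As $0<a,a'<2t$, the two relations are incompatible. This proves $(i)$.

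If $K=1$, equality holds throughout, so $f$ is isometric on $[x,y]$. Letting $t\to\infty$, we find that \emph{when two stretched lines cross, every line joining an end of one to an end of the other is stretched}.

To prove $(ii)$, we may assume that a stretched line exists. Let $Z\subset\partial_\infty\H^2$ be a maximal set that contains its two ends and such that all lines with both ends in $Z$ are stretched. The set $Z$ is closed. It is not the whole circle, for otherwise $f$ would be an isometric embedding and $\rho$ would be Fuchsian. Let $b\neq b'$ be the ends of an interval $J$ complementary to $Z$.

Suppose that a stretched line $(\xi\eta)$, with $\xi\in J$, crosses $(bb')$. For each $\zeta\in Z\setminus\{\eta\}$, one of the stretched lines $(\zeta b)$, $(\zeta b')$ crosses $(\xi\eta)$, so $(\zeta\xi)$ is stretched. We could then add $\xi$ to $Z$, which contradicts maximality. So no stretched line crosses $(bb')$.
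\end{proof}

\subsection{A maximum principle}\label{ss:potential}

The next proposition concerns the hyperbolic surface $X$ alone.

\begin{prop}\label{p:potential}
Let $\mu\neq 0$ and $\nu$ be invariant measures.
\begin{itemize}
\item[$(i)$] If no two lines of $\mu$ cross and $\d l_\mu=\d l_\nu$, then $|\mu|\leq|\nu|$.
\item[$(ii)$] If some line is crossed by no line of $\mu$, then $\d l_\mu\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $g_P$ be the hyperbolic metric. Given a line $L$, let $r$ be the distance to $L$ and set
\[k_L=k(r)=1-\sinh r\,\arccot(\sinh r)~,\qquad q_L=\sech^2r\,(g_P-2\,\d r^2)~.\]
The function $k_L$ is positive, and $k_L$ and $|q_L|$ are $O(e^{-2r})$. The tensor $q_L$ is the real part of a holomorphic quadratic differential, namely $\d z^2/z^2$ when $L$ is the imaginary axis. Differentiation gives
\[k''=k+\sech^2r~,\qquad k'\tanh r=k-\sech^2r~,\qquad k'(0)=-\pi/2~.\]
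Off $L$, the Hessian of $k_L$ is $k''\,\d r^2+k'\tanh r\,(g_P-\d r^2)$. Across $L$, the normal derivative of $k_L$ jumps by $-\pi$. So, as distributions,
\begin{equation}\label{e:hessian}
\nabla^2k_L=k_L\,g_P-q_L-\pi\,\d r^2\,\delta_L~,
\end{equation}
where $\delta_L$ is arc length on $L$. Similarly, along a unit speed geodesic $c$ we have, as distributions,
\begin{equation}\label{e:along}
(k_L\circ c)''\leq k_L\circ c-q_L(c',c')~,
\end{equation}
with equality on any open segment that $L$ does not cross. (If $c$ runs along $L$, both sides vanish.)

The lift of $\mu$ to $T^1\H^2$ is the product of arc length with a $\Gamma$-invariant measure $\tilde\mu$ on oriented lines. Since $X$ is compact, the lines within distance $r$ of a given point have mass $O(e^r)$. The integrals
\[\phi_\mu=\int k_L\,\d\tilde\mu(L)~,\qquad Q_\mu=\int q_L\,\d\tilde\mu(L)\]
therefore converge locally uniformly. They define on $X$ a continuous positive function and a trace-free, divergence-free tensor.

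Integrate \eqref{e:hessian} against $\tilde\mu$, and pair the result on $X$ with a smooth divergence-free symmetric tensor $h$. The Hessian term vanishes, and we are left with
\[\int_X\phi_\mu\,\mathrm{tr}\,h=\int_X\langle Q_\mu,h\rangle+\pi\int h(w^\perp,w^\perp)\,\d\mu(w)~.\]
Taking $h=g_P$, and then $h$ trace-free, gives
\begin{equation}\label{e:pairing}
\int_X\phi_\mu=\frac\pi2\,|\mu|~,\qquad\int_X\langle Q_\mu,h\rangle=2\pi\,\d l_\mu(h)~.
\end{equation}
The same holds for $\nu$. In particular, if $\d l_\mu=\d l_\nu$, then $Q_\mu-Q_\nu$ is orthogonal to itself, so $Q_\mu=Q_\nu$.

$(i)$ Let $\phi=\phi_\mu-\phi_\nu$. By \eqref{e:along}, we have $\phi''\geq\phi$ along any open segment that no line of $\mu$ crosses. Every point lies on such a segment: either it is on a line of $\mu$, or it has a neighbourhood that these lines avoid. So $\phi$ cannot have a positive maximum. Hence $\phi\leq0$, and $|\mu|\leq|\nu|$ by \eqref{e:pairing}.

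$(ii)$ If $\d l_\mu=0$, then $Q_\mu=0$, so $\phi_\mu''=\phi_\mu$ along the uncrossed line. This equation has no bounded positive solution on $\R$.
\end{proof}

\subsection{Directions of descent}

Define $F_\rho:\Teich(S)\to\R$ by
\[F_\rho=\max\left(\log K(\,\cdot\,,\rho),\,-1\right)~,\]
so that $\Dom(\rho)=\{F_\rho<0\}$. This function is the supremum of $-1$ and of the functions $\log l(\rho(\gamma))-\log l_\gamma$. By lemma \ref{l:C2}, each ball of $\Teich(S)$ has a constant $A$, independent of $\rho$, such that $F_\rho$ is $A$-Lipschitz and $F_\rho+A\|\cdot\|^2$ is convex on that ball.

By lemma \ref{l:joint}, it follows that $\rho\mapsto F_\rho$ is continuous for the topology of locally uniform convergence. This map factors through conjugacy classes. Let
\[\BB=\{F_\rho\mid\rho\text{ is not Fuchsian}\}~.\]
Unlike the space of conjugacy classes, $\BB$ is always metrizable.

By convexity, every $F\in\BB$ has directional derivatives
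\[F'(j;v)=\lim_{t\to0^+}\frac{F(j+tv)-F(j)}{t}=\inf_{t>0\text{ small}}\left(\frac{F(j+tv)-F(j)}{t}+At\|v\|^2\right)~.\]
They are convex and positively homogeneous in $v$, and the last expression shows that they are upper semi-continuous in $(j,F,v)$. As $F$ is locally Lipschitz, $F'(j;v)$ is the right derivative of $F$ along any $C^1$ curve passing through $j$ with velocity $v$.

We want to decrease $F$ without escaping to infinity in $\Teich(S)$. Set $\theta(s)=\sqrt s/(1+\sqrt s)$ for $s\geq0$, and $\theta(s)=0$ for $s\leq0$.

\begin{definition}
A vector $v$ is \emph{good} at $(j,F)\in\Teich(S)\times\BB$ if
\[F'(j;v)+\theta(F(j))\,\max(\d N_j(v),0)<0~.\]
\end{definition}

This is an open condition on $(j,F,v)$, and the good vectors at a given point form a convex cone.

\begin{prop}\label{p:good}
If $F\in\BB$ and $F(j)\geq0$, there is a good vector at $(j,F)$.
\end{prop}

\begin{proof}
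Write $F=F_\rho$ with $\rho$ not Fuchsian, and take $K$ and $f$ as in section \ref{ss:stretched}. Let $\MM$ be the compact convex set of invariant probability measures whose lines are all stretched.

\begin{lem}\label{l:derivative}
For every vector $v$, there is $\mu\in\MM$ such that $F'(j;v)\leq-\d l_\mu(v)$.
\end{lem}

\begin{proof}[Proof of lemma \ref{l:derivative}]
Let $t_n\to0^+$, and choose $\gamma_n$ realizing the supremum $F(j+t_nv)$ up to $t_n^2$. By lemma \ref{l:C2},
\[F(j+t_nv)\leq\log\frac{l(\rho(\gamma_n))}{l(j(\gamma_n))}-t_n\,\d l_{\mu_{\gamma_n}}(v)+O(t_n^2)~.\]
The ratio on the right is at most $K$, so it tends to $K$. Moreover, any weak limit $\mu$ of a subsequence of $\mu_{\gamma_n}$ satisfies $F'(j;v)\leq-\d l_\mu(v)$. It remains to see that $\mu\in\MM$.

Fix $s>0$. For $w\in T^1X$, lift the geodesic directed by $w$ to a line $c$ and set $e(w)=d(f(c(0)),f(c(s)))$. The function $e$ is continuous and at most $Ks$. If $c$ is the axis of $j(\gamma)$, then
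\[\sum_{i=0}^{m-1}e(c'(t+is))\geq d\big(f(c(t)),f(c(t+ms))\big)=ms\,\frac{l(\rho(\gamma))}{l(j(\gamma))}+o(m)~.\]
Averaging in $t$ over a period and letting $m\to\infty$ gives $\int e\,\d\mu_\gamma\geq s\,l(\rho(\gamma))/l(j(\gamma))$. Hence $\int e\,\d\mu\geq Ks$, and $e=Ks$ on the support of $\mu$. Since $s$ is arbitrary, the lines of $\mu$ are stretched.
\end{proof}

Recall that $\d N_j=\d l_\nu$ with $|\nu|=1$. We claim that the compact convex set of covectors
\[\left\{\d l_\mu-s\,\d l_\nu\ \middle|\ \mu\in\MM,\ 0\leq s\leq\theta(F(j))\right\}\]
does not contain $0$. If $K>1$, then $\d l_\mu=\d l_{s\nu}$ would force $1\leq s$ by parts $(i)$ of propositions \ref{p:crossing} and \ref{p:potential}, whereas $\theta<1$. If $K=1$, then $s=0$, and $\d l_\mu\neq0$ by parts $(ii)$ of the same propositions.

So there is a vector $v$ on which all these covectors are positive. This means that $\d l_\mu(v)>\theta(F(j))\max(\d N_j(v),0)$ for all $\mu\in\MM$. By lemma \ref{l:derivative}, $v$ is good.
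\end{proof}

\subsection{Construction of the homeomorphism}

The metrizable space $\Teich(S)\times\BB$ is covered by the open set $U=\{(j,F)\mid F(j)<0\}$ and, for each vector $v$, the open set where $v$ is good. Take a locally Lipschitz partition of unity subordinate to this cover, and use it to combine the vectors $v$, with the zero vector on $U$. We obtain a locally Lipschitz field of vectors $V(j,F)$ that is good outside $U$, hence on a neighbourhood of the complement of $U$.

After dividing by $1+\|V\|$, we may assume that $V$ is bounded. The equation $\frac{\d j}{\d t}=V(j,F)$ then defines a continuous flow $(\Phi_t)_{t\in\R}$ on $\Teich(S)\times\BB$, which fixes the second coordinate.

For $p=(j,F)$, write $\Phi_t(p)=(j_t,F)$ and $u_p(t)=F(j_t)$. The function $u_p$ is strictly decreasing near every time at which it is non-negative. Therefore
\begin{equation}\label{e:monotone}
u_p(t)\geq0\quad\Longrightarrow\quad u_p>0\text{ on }(-\infty,t)~.
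\end{equation}

\begin{lem}\label{l:enter}
Every orbit enters $U$.
\end{lem}

\begin{proof}
Otherwise $u=u_p$ is positive for all time. The derivative of $s+2\sqrt s$ is $1/\theta(s)$, so goodness implies that
\[N(j_t)+u(t)+2\sqrt{u(t)}\]
is decreasing. For $t\geq0$, the point $j_t$ thus stays in the compact set $\{F\geq0\}\cap\{N\leq N_0\}$, for some $N_0$. On this set, the upper semi-continuous function $j\mapsto F'(j;V(j,F))$ has a negative maximum. Hence $u(t)\to-\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:main}]
By lemma \ref{l:enter}, we can define
\[\tau(p)=\inf\{t\geq-1\mid u_p(t)<0\}\in[-1,+\infty)~.\]
By \eqref{e:monotone}, for $s>-1$ we have $\tau(p)<s$ if and only if $u_p(s)<0$, and $\tau(p)>s$ if and only if $u_p(s)>0$. So $\tau$ is continuous and $U=\{\tau<0\}$. Moreover, $\tau(\Phi_t(p))=\tau(p)-t$ whenever $\tau(p)>-1$ and $\tau(p)-t\geq-1$.

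Let $\eta:[-1,+\infty)\to[-1,0)$ be a homeomorphism, for instance $\eta(s)=-1/(s+2)$, and set
\[H(p)=\Phi_{\tau(p)-\eta(\tau(p))}(p)~.\]
Then $\tau\circ H=\eta\circ\tau$. So $H$ is a homeomorphism from $\Teich(S)\times\BB$ onto $U$, with inverse $q\mapsto\Phi_{\tau(q)-\eta^{-1}(\tau(q))}(q)$. It has the form $H(j,F)=(H_F(j),F)$.

Since $F_\rho$ depends continuously on the conjugacy class of $\rho$, the map
\[(j,\rho)\longmapsto\left(H_{F_\rho}(j),\rho\right)\]
is a fiberwise homeomorphism from $\Teich(S)\times\Rep_{nf}(S,\Isom(M))$ onto the set of pairs $(j,\rho)$ such that $\rho$ is not Fuchsian and $F_\rho(j)<0$. By corollary \ref{c:KLip}, and because Fuchsian representations are not strictly dominated, this set is $\Dom(S,\Isom(M))$.
\end{proof}

\end{document}
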